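# Markov Semigroups for Degenerate Diffusions with Rough Divergence-Free Drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** A solution of the stationary Fokker–Planck equation is expected to be an invariant measure of a Markov process with the given generator. For rough coefficients this is known when the diffusion matrix is elliptic, by a theorem of Stannat, or when the drift has enough weak derivatives for the equation to be well posed. In the remaining cases one has neither compactness nor uniqueness, and weak limits of regularized semigroups need not be semigroups. We prove that a Markov semigroup nevertheless exists on the torus, in any dimension, for every Lipschitz diffusion matrix of rank at least two and every bounded divergence-free drift. With three diffusive directions, the matrix may be measurable, the drift square integrable and the dimension infinite. The semigroup is a strong limit of approximations with vanishing, space-dependent viscosity. The proof has two parts. The first is a selection theorem for arbitrary bounded Hilbert-valued functions of a dyadic partition. The second is a variance estimate showing that viscosities chosen independently on small cubes give almost deterministic solutions.

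## 1. Introduction

### 1.1. Motivation

Let $L$ be a diffusion operator and let $\mu$ be a probability measure with $\int L\varphi\,d\mu=0$ for all test functions $\varphi$. The *Markov extension problem* asks for a Markov semigroup that preserves $\mu$ and whose generator extends $L$. In probabilistic terms, one wants a solution of the martingale problem with marginal $\mu$ that is both stationary and time-homogeneous Markov.

The difficulty is already visible for
$$L=\partial_1^2+\partial_2^2+b\cdot\nabla\qquad\text{on }\mathbb T^d,\quad d\ge3,\tag{1.1}$$
where $b$ is bounded and divergence-free and $\mu$ is the Lebesgue measure. Adding a small viscosity produces Markov semigroups, but nothing controls the oscillation of their solutions in the variables $z_3,\dots,z_d$. The energy estimate gives only weak limits, and the identity $P_{t+s}=P_tP_s$ is not stable under weak convergence. This article shows that strong convergence can be recovered by letting the viscosity vanish at different rates in different places.

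### 1.2. Related Work

**Stationary solutions and Markov solutions.** Echeverría's theorem [7] and its extensions [3, 15] give a stationary solution with marginal $\mu$, which need not be Markov. Krylov's selection [14] gives Markov solutions, but does not prescribe their marginals. In degenerate ergodic control, obtaining both properties at once is the first open question in the epilogue of [2]. The Markov property is also the subject of [4], under a restricted uniqueness assumption, and of [20], under a compactness assumption on disintegrations.

**Generation results for rough coefficients.** The closest earlier result is Stannat's construction [22] of a sub-Markov extension for locally uniformly elliptic operators; see also [5, 21]. Lee and Trutnau [17] allow the elliptic matrix to be multiplied by a degenerate scalar weight. When the matrix is rank deficient, the well-posedness theory of [10, 16] requires weak differentiability of the drift, or requires it to act along the diffusive directions. Without such conditions uniqueness fails, already for bounded autonomous divergence-free fields in three variables [1, 12]. These fields can be placed in the non-diffusive variables of (1.1). For time-dependent fields, constant vanishing viscosity can have several limits [6], and it can converge to a solution whose energy increases [13].

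**Techniques.** Estimating a variance by resampling the coefficients in one cube at a time is the method of Efron and Stein [8]; such sensitivity estimates are familiar in stochastic homogenization [11]. We combine it with Widman's hole-filling [24]. Our selection theorem uses a transfinite derivation in the spirit of Szlenk [23], and the points of weak-to-norm continuity studied by Namioka [19].

### 1.3. Contribution

The main result (Theorem 3.6) solves the Markov extension problem for
$$L\varphi=\theta^{-1}\big(\operatorname{div}(A\nabla\varphi)+b\cdot\nabla\varphi\big),\qquad \operatorname{div}b=0,\qquad \mu=\theta\,dz,\tag{1.2}$$
in two situations. In the first, $A$ is Lipschitz of rank at least two and $b$ is bounded. In the second, $A$ is measurable and controls three Lipschitz directions, $b$ may be merely square integrable, and $d=\infty$ is allowed. We assume no bracket condition and no differentiability of $b$. The semigroup is the strong limit of a sequence of viscous approximations. Corollary 3.7 gives the associated stationary Markov diffusion.

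The sequence is produced by Theorem 2.2, a statement about Hilbert spaces that involves no equation. It replaces compactness by a variance bound, which we prove in Proposition 3.5.

Operators of rank zero or one are not covered, and neither are singular invariant measures. In particular we do not settle the control question of [2].

### 1.4. Notation

Let $\mathbb T=\mathbb R/\mathbb Z$ and $2\le d\le\infty$. Integrals are over $\mathbb T^d$ with respect to the Haar measure $dz$ unless stated otherwise. We write $\|\cdot\|$ for the norm of $L^2(dz)$ or of the ambient Hilbert space, and $\|\cdot\|_B$ for the norm of $L^2(B)$. For $d=\infty$, matrices act on $\ell^2$. The space of smooth functions of finitely many coordinates is $\mathcal D$.

For a finite $k$, $\mathcal Q_n$ is the partition of $\mathbb T^k$ into half-open dyadic cubes of side $2^{-n}$. A *dyadic partition* is any finite partition of $\mathbb T^k$ into dyadic cubes. These partitions form a countable set $\mathfrak P$.

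A *Markov semigroup preserving $\mu$* is a strongly continuous semigroup of positivity preserving operators on $L^2(\mu)$ with $P_t1=1$ and $\int P_tf\,d\mu=\int f\,d\mu$. It extends to a strongly continuous contraction semigroup on $L^1(\mu)$.

## 2. Selection by Independent Refinements

### 2.1. Set-up

**Definition 2.1 (Independent Partitions).** A random dyadic partition is *$n$-independent* if it takes finitely many values, all refining $\mathcal Q_n$, and its restrictions to the cubes of $\mathcal Q_n$ are independent.

An $N$-independent partition is $n$-independent for every $n\le N$. Let $\mathcal H$ be a separable Hilbert space and let $F:\mathfrak P\to\mathcal H$ be any bounded map. Denote by $S_n$ the norm closure of
$$\{\mathbb E F(\mathcal P):\ \mathcal P\text{ is $n$-independent}\}.$$
These sets decrease with $n$, but they need not be convex or weakly closed.

**Theorem 2.2.** *The intersection $\bigcap_n S_n$ is not empty.*

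The proof occupies the rest of this section.

### 2.2. Preliminary Results

Fix a free ultrafilter $\mathcal U$ on the positive integers. For a bounded $G:\mathbb N^p\to\mathcal H$, define the iterated weak limit
$$\operatorname{Lim}G=\lim_{j_1\to\mathcal U}\cdots\lim_{j_p\to\mathcal U}G(j_1,\dots,j_p).$$

**Lemma 2.3.** *For every $\varepsilon>0$ there are independent random integers $J_1,\dots,J_p$, each taking finitely many values, such that $\|\mathbb EG(J_1,\dots,J_p)-\operatorname{Lim}G\|\le\varepsilon$.*

*Proof.* Let $G_i(j_1,\dots,j_i)$ be the iterated limit in the last $p-i$ variables, so that $G_0=\operatorname{Lim}G$ and $G_p=G$. Suppose $J_1,\dots,J_{i-1}$ have been chosen. As $j\to\mathcal U$, the vectors $\mathbb EG_i(J_1,\dots,J_{i-1},j)$ converge weakly to $\mathbb EG_{i-1}(J_1,\dots,J_{i-1})$. By Mazur's lemma, a finite convex combination of them is within $\varepsilon/p$ of this limit. Use its coefficients as the law of $J_i$, and add the $p$ errors. ∎

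For each countable ordinal $\alpha>0$ fix ordinals $\alpha[j]<\alpha$ such that every $\alpha'<\alpha$ satisfies $\alpha'\le\alpha[j]$ for all large $j$. One takes the predecessor if $\alpha$ is a successor, and an increasing cofinal sequence otherwise. Fix also an enumeration of all dyadic cubes.

**Definition 2.4 (Labelled Partitions).** A *labelled partition* $\sigma$ is a dyadic partition with a countable ordinal attached to each cube. Its *height* is its largest label. A cube is *active* if its label is positive.

Let $C_1,\dots,C_p$ be the active cubes, in the order of the enumeration, with labels $\alpha_1,\dots,\alpha_p$. For $j\in\mathbb N^p$, form $\sigma[j]$ by dividing each $C_i$ into $2^{kj_i}$ equal cubes, all labelled $\alpha_i[j_i]$. If $\sigma$ has positive height, then $\sigma[j]$ has smaller height. We can therefore define, by induction on the height,
$$V(\sigma)=F(\sigma)\quad\text{at height }0,\qquad V(\sigma)=\operatorname{Lim}_j V(\sigma[j])\quad\text{otherwise}.$$
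At height $0$ we identify $\sigma$ with its underlying partition.

**Proposition 2.5.** *If $\sigma$ refines $\mathcal Q_n$, then $V(\sigma)\in S_n$.*

*Proof.* Extend Definition 2.1 to labelled partitions, with the labels included in the restrictions. Let $\Sigma$ be an $n$-independent random labelled partition that is not always of height $0$. List, in the order of the enumeration, all cubes $C_1,\dots,C_p$ that are active in at least one value of $\Sigma$. For $j\in\mathbb N^p$, define $\Sigma[j]$ by using $j_i$ whenever $C_i$ is active, and ignoring it otherwise.

A limit in an unused variable has no effect, and the expectation is a finite sum. Hence $\operatorname{Lim}_j\mathbb EV(\Sigma[j])=\mathbb EV(\Sigma)$. Lemma 2.3 gives a vector $J$ with independent entries, which we take independent of $\Sigma$, such that
$$\|\mathbb EV(\Sigma[J])-\mathbb EV(\Sigma)\|\le\varepsilon .$$
The restriction of $\Sigma[J]$ to $Q\in\mathcal Q_n$ is a function of $\Sigma|_Q$ and of those $J_i$ for which $C_i\subset Q$. Thus $\Sigma[J]$ is again $n$-independent. The largest height among its finitely many values is strictly smaller than that of $\Sigma$.

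Start with $\Sigma=\sigma$ and repeat, with errors $\varepsilon/2,\varepsilon/4,\dots$. A strictly decreasing sequence of ordinals is finite, so we reach height $0$. This yields an $n$-independent partition $\mathcal P$ with $\|\mathbb EF(\mathcal P)-V(\sigma)\|\le\varepsilon$. ∎

### 2.3. Proof of the Selection Theorem

Let $Z_0$ be a closed ball containing the range of $F$. It is compact and metrizable in the weak topology. Define a decreasing family of weakly closed sets by
$$Z_{\alpha+1}=\bigcap_n\overline{Z_\alpha\cap S_n}^{\,\mathrm{weak}},$$
taking intersections at limit ordinals.

We claim that $V(\sigma)\in Z_\alpha$ whenever all labels of $\sigma$ are at least $\alpha$. The case $\alpha=0$ and the limit step are immediate. Suppose the claim holds for $\alpha$ and all labels of $\sigma$ exceed $\alpha$. Fix $n$. If all $j_i$ are large enough, then $\sigma[j]$ refines $\mathcal Q_n$ and has labels at least $\alpha$. By Proposition 2.5, $V(\sigma[j])\in Z_\alpha\cap S_n$. The iterated limit $V(\sigma)$ lies in the weak closure of this set. Since $n$ is arbitrary, the claim follows.

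In particular $Z_\alpha\neq\emptyset$ for every countable $\alpha$. Since $Z_0$ has a countable base, there is a countable $\alpha$ with $Z_{\alpha+1}=Z_\alpha=:Z$. The norm is weakly lower semicontinuous on the compact metrizable space $Z$, so by Baire's theorem it has a point of continuity $v\in Z$. A sequence in $Z$ that converges weakly to $v$ therefore converges in norm. For each $n$, the equality $Z_{\alpha+1}=Z$ provides such a sequence in $Z\cap S_n$. As $S_n$ is norm closed, $v\in S_n$ for all $n$. This proves Theorem 2.2. ∎

## 3. Randomly Regularized Diffusions

### 3.1. Set-up

**Assumption 3.1 (Coefficients).** The measure $\mu=\theta\,dz$ is a probability, and $\theta$ and $1/\theta$ are bounded. The matrix $A(z)$ is measurable, symmetric, non-negative and bounded in operator norm. The components of $b$ are integrable, and $\int b\cdot\nabla\varphi=0$ for all $\varphi\in\mathcal D$. In addition, one of the following holds.

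* **(H2)** We have $d<\infty$, $A$ is Lipschitz with $\operatorname{rank}A(z)\ge2$ for every $z$, and $b$ is bounded. In this case we set $k=d$ and $x=z$.
* **(H3)** For some finite $k\le d$, write $z=(x,y)$ with $x\in\mathbb T^k$. The components $b_1,\dots,b_k$ belong to $L^2$. Every point of $\mathbb T^k$ has a neighbourhood with three pointwise linearly independent Lipschitz fields $X_i(x)\in\mathbb R^k$ such that, for almost every $(x,y)$ with $x$ in that neighbourhood and all $\xi$,
$$\sum_i(X_i(x)\cdot\xi)^2\le C\,A(x,y)\xi\cdot\xi.\tag{3.1}$$

Under (H2), inequality (3.1) holds locally with two independent Lipschitz fields. Indeed, near $x_0$ take $X_i=A\xi_i$, where $\xi_1,\xi_2$ are orthonormal eigenvectors of $A(x_0)$ with positive eigenvalues.

The operator (1.2) is defined on
$$D(L)=\{\varphi\in\mathcal D:\ \operatorname{div}(A\nabla\varphi)\in L^1\}.$$
This is all of $\mathcal D$ if $A$ is constant, or if $d<\infty$ and $A$ is Lipschitz. For merely measurable $A$ it may be small. In that case the semigroup is tied to $L$ through the convergence of the following approximations.

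Let $K_m$ be convolution with the Fejér kernel of order $m$ in the first $\min(m,d)$ coordinates, combined with averaging in the others. Set $b^m_j=K_mb_j$ for $j\le m$ and $b^m_j=0$ otherwise. Then $b^m$ is smooth and divergence-free, and $b^m_j\to b_j$ in $L^1$ for every $j$.

Let $\Lambda$ be the identity if $d<\infty$, and $\operatorname{diag}(1,2,3,\dots)$ if $d=\infty$. Let $H$ be the completion of $\mathcal D$ for the squared norm $\int(u^2+\Lambda\nabla u\cdot\nabla u)$. Fourier expansion shows that $H$ embeds compactly in $L^2$.

To a partition $\mathcal P\in\mathfrak P$ we attach the viscosity $\nu(x)$ equal to the side of the cube of $\mathcal P$ containing $x$. We write
$$\Gamma_\nu(u,v)=(A+\nu\Lambda)\nabla u\cdot\nabla v,\qquad\Gamma_\nu(u)=\Gamma_\nu(u,u).$$
For $\lambda>0$ and $f\in L^2$, the Lax–Milgram lemma gives a unique $u=R^{\mathcal P,m}_\lambda f\in H$ such that
$$\int\big(\lambda\theta uv+\Gamma_\nu(u,v)-v\,b^m\cdot\nabla u\big)=\int\theta fv\qquad\text{for all }v\in H.\tag{3.2}$$
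Testing with truncations of $u$ gives the maximum principle, and testing with $1$ gives invariance of $\mu$. Thus $R_\lambda^{\mathcal P,m}$ is the resolvent of a Markov semigroup $P_t^{\mathcal P,m}$ preserving $\mu$. For $\lambda=1$ and $|f|\le1$ we have
$$|u|\le1,\qquad\int\big(\theta u^2+\Gamma_\nu(u)\big)\le1.\tag{3.3}$$

Below, $C$ and $c$ denote positive constants depending only on the data in Assumption 3.1.

### 3.2. Preliminary Results

The diffusive directions enter through a Hardy inequality, proved in Appendix A. Put
$$\ell(s)=\log(1/s)\ \text{ under (H2)},\qquad \ell(s)=1\ \text{ under (H3)}.$$

**Lemma 3.2 (Hardy Inequality).** *There is $s_0\in(0,1/8)$ such that for all $x_0\in\mathbb T^k$, $w\in H$, $0<s\le s_0$ and $0\le t\le s$,*
$$\int_{t<r<2s}w^2\le Cs^2\ell(s)\int_{r>t}\big(w^2+A\nabla w\cdot\nabla w\big),\qquad r=\operatorname{dist}(x,x_0).$$

The following notation is used until the end of Section 3.3. Fix $m$ and a function $f$ with $|f|\le1$. Write $\beta=b^m$ and $\beta'=(\beta_1,\dots,\beta_k)$. Let $\mathcal P$ be $N$-independent, so that $\nu\le2^{-N}$, and let $u=R_1^{\mathcal P,m}f$. Let $N/2\le n\le N$ and $\rho=\sqrt k\,2^{-n}$, with $N$ so large that $\rho\le s_0$.

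For $Q\in\mathcal Q_n$, let $r$ be the distance from $x$ to the centre of $Q$, so that $Q\subset\{r<\rho\}$. Replace $\mathcal P|_Q$ by an independent copy. Denote the resulting viscosity and solution by $\tilde\nu$ and $\tilde u$, and put
$$w=u-\tilde u.$$
The pair $(\tilde\nu,\tilde u)$ has the law of $(\nu,u)$, and $\tilde\nu=\nu$ on $\{r\ge\rho\}$. For a random quantity $Y$ depending on $Q$, set
$$\langle Y\rangle=\sum_{Q\in\mathcal Q_n}\mathbb EY.$$
The Efron–Stein inequality, applied to the coordinates of $u$ in an orthonormal basis, states that
$$\mathbb E\|u-\mathbb Eu\|^2\le\tfrac12\big\langle\|w\|^2\big\rangle.\tag{3.4}$$

We use the exterior, local and total energies
$$e(s)=\int_{r>s}\big(\theta w^2+\Gamma_\nu(w)\big)\quad(s\ge\rho),$$
$$\eta^2=\int_{r<2\rho}\big(\theta w^2+A\nabla w\cdot\nabla w\big)+\int_{\rho<r<2\rho}\nu\,\Lambda\nabla w\cdot\nabla w,\qquad \mathcal E=\eta^2+e(2\rho).$$
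They satisfy $e(\rho)-e(2\rho)\le\eta^2$, and hence $e(\rho)\le\mathcal E$. Lemma 3.2 with $t=0$ gives
$$\|w\|^2\le Ce(s)+Cs^2\ell(s)\,\mathcal E\qquad(\rho\le s\le s_0).\tag{3.5}$$

**Lemma 3.3 (Summing Local Terms).** *If $T$ is a deterministic linear map from $H$ to scalar or vector-valued $L^2$ functions, independent of $Q$, then*
$$\Big\langle\int_{r<2\rho}|Tw|^2\Big\rangle\le C\,\mathbb E\|Tu\|^2.$$
*Moreover, $\langle\eta^2\rangle\le C$.*

*Proof.* We have $|Tw|^2\le2|Tu|^2+2|T\tilde u|^2$, and $\tilde u$ has the law of $u$. The sets $\{r<2\rho\}$ have bounded overlap as $Q$ varies, which gives the first assertion. Together with (3.3), it bounds the first integral in $\eta^2$. The second is treated in the same way, because $\nu=\tilde\nu$ on its domain and $(\tilde\nu,\tilde u)$ has the law of $(\nu,u)$. ∎

### 3.3. A Priori Estimates

#### 3.3.1. One Cube

For $\rho\le s\le s_0$, let $\zeta_s$ be a smooth function of $r$ with values in $[0,1]$, equal to $1$ for $r\le s$ and to $0$ for $r\ge2s$. We choose it with $|\nabla\zeta_s|\le C/s$ and $|\nabla^2\zeta_s|\le C/s^2$.

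**Proposition 3.4 (Hole-Filling).** *For $\rho\le s\le s_0$,*
$$e(2s)\le\int w\,\Gamma_\nu(w,\zeta_s)+\frac12\int w^2\,\beta\cdot\nabla\zeta_s,\tag{3.6}$$
*and*
$$e(s)\le C\ell(s)\Big(e(s)-e(2s)+\int_{s<r<2s}w^2|\beta'|^2\Big).\tag{3.7}$$

*Proof.* Test the equations for $u$ and $\tilde u$ with $(1-\zeta_s)w$ and subtract. The two viscosities agree on the support of this function. Since $\beta$ is divergence-free,
$$\int(1-\zeta_s)w\,\beta\cdot\nabla w=\frac12\int w^2\beta\cdot\nabla\zeta_s,$$
and (3.6) follows.

Let $Y$ be the bracket in (3.7). Since $\zeta_s$ depends only on $x$, we have $\Gamma_\nu(\zeta_s)\le C/s^2$. The Cauchy–Schwarz inequality and Lemma 3.2 with $t=s$ give
$$e(2s)\le Cs^{-1}\|w\|_{\{s<r<2s\}}\,Y^{1/2}\le C\big(\ell(s)e(s)Y\big)^{1/2}\le\tfrac12e(s)+C\ell(s)Y.$$
As $e(s)\le Y+e(2s)$ and $\ell(s)\ge1$, we obtain (3.7). ∎

#### 3.3.2. All Cubes

**Proposition 3.5 (Variance Bound).** *There is a sequence $\omega_N\to0$ such that, for every $m$, every $|f|\le1$ and every $N$-independent partition $\mathcal P$,*
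$$\mathbb E\big\|R_1^{\mathcal P,m}f-\mathbb ER_1^{\mathcal P,m}f\big\|^2\le\omega_N.$$

The left side is at most $1$, so it suffices to consider large $N$.

*Proof under (H3).* Take $n=N$. The first $k$ components of $b^m$ converge in $L^2$, so
$$\tau(T)=\sup_m\int_{|\beta'|>T}|\beta'|^2\longrightarrow0\qquad\text{as }T\to\infty.$$
Fix an integer $J\ge1$ and let $N$ be large depending on $J$. For $s=2^j\rho$ with $0\le j<J$, split the last integral in (3.7) at $|\beta'|=\rho^{-1/2}$. Lemma 3.2 and $|w|\le2$ give
$$\int_{s<r<2s}w^2|\beta'|^2\le C4^J\rho\,e(s)+4\int_{\{r<2s,\ |\beta'|>\rho^{-1/2}\}}|\beta'|^2.$$
For large $N$ the first term is absorbed in the left side of (3.7). Each point belongs to at most $C2^{Jk}$ of the sets $\{r<2s\}$. Hence the numbers $a_j=\langle e(2^j\rho)\rangle$ satisfy
$$a_j\le C_0(a_j-a_{j+1})+\varepsilon,\qquad \varepsilon=C2^{Jk}\tau(\rho^{-1/2}),$$
with $C_0>1$ independent of $J$ and $N$.

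Since $a_0-a_1\le\langle\eta^2\rangle\le C$, we get $a_0\le C+\varepsilon$ and $\langle\mathcal E\rangle\le C+\varepsilon$. Iteration gives $a_J\le(1-1/C_0)^Ja_0+\varepsilon$. By (3.5) with $s=2^J\rho$,
$$\big\langle\|w\|^2\big\rangle\le C(1+\varepsilon)\big((1-1/C_0)^J+4^J\rho^2\big)+C\varepsilon.$$
Let $N\to\infty$ and then $J\to\infty$, and use (3.4). ∎

With two directions, (3.7) alone gives $\langle\mathcal E\rangle\le CN$, and hole-filling gains only a small power of $N$. We first improve the energy bound by a suitable choice of the resampling scale.

*Proof under (H2).* **Step 1: choice of the scale.** Let $\mathcal A$ be the Friedrichs extension in $L^2(dz)$ of $-\operatorname{div}(A\nabla\,\cdot\,)$ on $\mathcal D$. Let $\nabla_A$ be the closure of $A^{1/2}\nabla$. Its domain contains $H$, and $\|\nabla_Av\|=\|\mathcal A^{1/2}v\|$.

Consider the intervals $I_n=[2^n/N,\,2^nN]$ for $N/2\le n\le N$. A point lies in at most $2\log_2N+1$ of them. Since $\|\nabla_Au\|\le1$, there is a deterministic $n$ with
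$$\mathbb E\big\|\nabla_A\mathbf 1_{I_n}(\mathcal A^{1/2})u\big\|^2\le C\,\frac{\log N}{N}.$$
Fix this $n$. Write $v=v_{\rm lo}+v_{\rm mid}+v_{\rm hi}$ for the parts of a function $v$ on which the spectrum of $\mathcal A^{1/2}$ lies below, in and above $I_n$. The spectral theorem gives
$$\rho\|\mathcal Au_{\rm lo}\|+\rho^{-1}\|u_{\rm hi}\|\le C/N,\qquad\|\nabla_Au_{\rm lo}\|\le1.$$
With $B=\{r<2\rho\}$, set
$$\gamma=2^{-N/2}\eta+\rho\|\mathcal Aw_{\rm lo}\|_B+\|\nabla_Aw_{\rm mid}\|_B+\rho^{-1}\|w_{\rm hi}\|_B,\qquad\kappa=\rho^{-1}\|w\|_B.$$
Lemmas 3.3 and 3.2 yield
$$\langle\gamma^2\rangle\le C\,\frac{\log N}N,\qquad\big\langle\|\nabla_Aw_{\rm lo}\|_B^2\big\rangle\le C,\qquad\kappa^2\le CN\mathcal E.\tag{3.8}$$

**Step 2: the total energy.** We estimate the right side of (3.6) for $\zeta=\zeta_\rho$. The fields $b^m$ are uniformly bounded, so the drift term is at most $C\rho\kappa^2$. The viscous term satisfies
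$$\int\nu\,w\,\nabla w\cdot\nabla\zeta\le C2^{-N/2}\kappa\eta\le C\kappa\gamma.$$
It remains to bound $\int w\,\nabla_Aw\cdot\nabla_A\zeta$, which we split into three parts. The middle part is estimated directly:
$$\int w\,\nabla_Aw_{\rm mid}\cdot\nabla_A\zeta\le C\kappa\gamma.$$
For the low part we use $w_{\rm lo}\in D(\mathcal A)$ and $\zeta w\in H$:
$$\int w\,\nabla_Aw_{\rm lo}\cdot\nabla_A\zeta=\int\zeta w\,\mathcal Aw_{\rm lo}-\int\zeta\,\nabla_Aw_{\rm lo}\cdot\nabla_Aw\le\kappa\gamma+\eta\|\nabla_Aw_{\rm lo}\|_B.$$
For the high part we integrate by parts in the other direction. Since $A$ is Lipschitz, $|\mathcal A\zeta|\le C\rho^{-2}$, and so
$$\int w\,\nabla_Aw_{\rm hi}\cdot\nabla_A\zeta=\int w_{\rm hi}\big(w\,\mathcal A\zeta-\nabla_Aw\cdot\nabla_A\zeta\big)\le C\gamma(\kappa+\eta).$$
The last identity holds with a smooth function in place of $w_{\rm hi}$, and extends by density to the domain of $\nabla_A$. Altogether,
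$$\mathcal E\le C\big(\kappa\gamma+\rho\kappa^2+\gamma^2+\eta^2+\|\nabla_Aw_{\rm lo}\|_B^2\big).$$
By (3.8), $C\kappa\gamma\le\frac14\mathcal E+C'N\gamma^2$. Since $\rho N\to0$, we also have $C\rho\kappa^2\le\frac14\mathcal E$ for large $N$. Absorbing these terms, taking expectations and summing over $Q$ gives
$$\langle\mathcal E\rangle\le C\log N.\tag{3.9}$$

**Step 3: decay.** As $\beta$ is bounded, the last integral in (3.7) is at most $C(e(s)-e(2s))$. Therefore
$$e(2s)\le\big(1-c/\ell(s)\big)\,e(s)\qquad(\rho\le s\le s_0),$$
with $0<c<1$. Let $n'=\lceil\sqrt N\,\rceil$. Apply this inequality at $s=\sqrt k\,2^{-j}$ for $j=n,n-1,\dots,n'+1$, noting that $\ell(s)\le j$. For $s_*=\sqrt k\,2^{-n'}$ we obtain
$$e(s_*)\le\exp\Big(-c\sum_{j=n'+1}^n\frac1j\Big)\,\mathcal E\le CN^{-c/2}\,\mathcal E.$$
We also have $s_*^2\ell(s_*)\le CN^{-c/2}$. Combining (3.4), (3.5) and (3.9), we conclude that
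$$\mathbb E\|u-\mathbb Eu\|^2\le CN^{-c/2}\log N.\qquad∎$$

### 3.4. Convergence

**Theorem 3.6.** *Under Assumption 3.1 there are deterministic partitions $\mathcal P_n$ refining $\mathcal Q_n$, integers $m_n\to\infty$, and a Markov semigroup $(P_t)$ preserving $\mu$, such that*
$$\sup_{0\le t\le T}\big\|P_t^{\mathcal P_n,m_n}f-P_tf\big\|\longrightarrow0\qquad\text{for all }f\in L^2\text{ and }T<\infty.$$
*The generator of $(P_t)$ in $L^1(\mu)$ extends $(L,D(L))$.*

*Proof.* **Step 1: strong convergence of resolvents.** Choose functions $f_i$, $i\ge1$, with $|f_i|\le1$ and dense linear span in $L^2$. For fixed $\mathcal P$ and $i$, the sequence $(R_1^{\mathcal P,m}f_i)_m$ is bounded in $H$. Since $\mathfrak P$ is countable, there is one subsequence of indices $m$ along which all these sequences converge in $L^2$. Denote the limits by $u_i^{\mathcal P}$ and define
$$F(\mathcal P)=(2^{-i}u_i^{\mathcal P})_{i\ge1}\in\mathcal H=\ell^2(\mathbb N;L^2).$$
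The map $F$ is bounded. Letting $m\to\infty$ in Proposition 3.5 gives $\mathbb E\|F(\mathcal P)-\mathbb EF(\mathcal P)\|^2\le\omega_n$ for every $n$-independent $\mathcal P$.

By Theorem 2.2 there is $v\in\bigcap_nS_n$. For each $n$, choose an $n$-independent partition whose mean value of $F$ is within $1/n$ of $v$. At least one of its values $\mathcal P_n$ satisfies
$$\|F(\mathcal P_n)-v\|\le1/n+\omega_n^{1/2}.$$
Choose $m_n\ge n$ such that $\|R_1^{\mathcal P_n,m_n}f_i-u_i^{\mathcal P_n}\|\le1/n$ for $i\le n$. Write $R^n_\lambda=R_\lambda^{\mathcal P_n,m_n}$, and let $\nu_n\le2^{-n}$ be the corresponding viscosity. Then $R_1^nf_i$ converges in $L^2$ for every $i$. As the $R_1^n$ are contractions of $L^2(\mu)$, they converge strongly to an operator $R_1$.

**Step 2: the semigroup.** We use the Trotter–Kato theorem in the following form [9, Section III.4]. If resolvents of contraction semigroups converge strongly at one $\lambda>0$, they converge at every $\lambda>0$, and the limits $R_\lambda$ have a common range. If this range is dense, then $R_\lambda$ is the resolvent of a strongly continuous semigroup, and the semigroups converge to it strongly, locally uniformly in time.

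To check density, let $\varphi\in\mathcal D$ and $u=\lambda R^n_\lambda\varphi$. Testing (3.2) with $u-\varphi$ gives
$$\lambda\int\theta(u-\varphi)^2=-\int\Gamma_{\nu_n}(u,u-\varphi)+\int(u-\varphi)\,b^{m_n}\cdot\nabla\varphi\le\frac14\int\Gamma_{\nu_n}(\varphi)+2\|\varphi\|_\infty\int|b^{m_n}\cdot\nabla\varphi|.$$
The right side is bounded independently of $n$ and $\lambda$. Hence $\lambda R_\lambda\varphi\to\varphi$ as $\lambda\to\infty$, and the range is dense. Positivity, conservation of constants and invariance of $\mu$ pass to the limit semigroup $(P_t)$.

**Step 3: the generator.** Let $\varphi\in D(L)$ and $g\in L^\infty$. Put $v_n=(R_1^n)^*g$, where the adjoint is taken in $L^2(\mu)$. This function solves (3.2) with $\lambda=1$, datum $g$ and drift $-b^{m_n}$. It is therefore bounded, with bounded energy, uniformly in $n$. Testing with $\varphi$ and integrating by parts,
$$\int v_n\big(\theta\varphi-\operatorname{div}(A\nabla\varphi)-b^{m_n}\cdot\nabla\varphi\big)+\int\nu_n\,\Lambda\nabla v_n\cdot\nabla\varphi=\int\theta g\varphi.$$
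The integration by parts is justified by the approximations $K_jv_n\in\mathcal D$, which are uniformly bounded and converge to $v_n$ in $H$.

The viscous term is $O(2^{-n/2})$. Moreover $b^{m_n}\cdot\nabla\varphi\to b\cdot\nabla\varphi$ in $L^1$, and $v_n\to R_1^*g$ weakly-$*$ in $L^\infty$. Thus
$$\int R_1^*g\,(\varphi-L\varphi)\,d\mu=\int g\varphi\,d\mu.$$
Since $g$ is arbitrary, $R_1(\varphi-L\varphi)=\varphi$ in $L^1(\mu)$. This says that $\varphi$ lies in the domain of the generator, with image $L\varphi$. ∎

### 3.5. Application to the Martingale Problem

**Corollary 3.7 (Stationary Markov Solutions).** *Let $d<\infty$ and $L\varphi=\operatorname{tr}(a\nabla^2\varphi)+h\cdot\nabla\varphi$. Assume that $a$ is Lipschitz, symmetric, non-negative and of rank at least two everywhere, and that $h$ is bounded and Borel. Let $\mu$ be a probability measure with positive Lipschitz density such that $\int L\varphi\,d\mu=0$ for all $\varphi\in\mathcal D$. Then there is a stationary, time-homogeneous Markov process $(Z_t)_{t\ge0}$, with continuous paths and marginal $\mu$, such that*
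$$\varphi(Z_t)-\int_0^tL\varphi(Z_s)\,ds$$
*is a martingale for every $\varphi\in\mathcal D$.*

*Proof.* Let $\theta$ be the density of $\mu$. Set $A=\theta a$ and $b=\theta h-\operatorname{div}A$. Then $L$ has the form (1.2), $b$ is bounded, and the assumption on $\mu$ says that $\operatorname{div}b=0$. Hence (H2) holds, and Theorem 3.6 gives a Markov semigroup preserving $\mu$ with
$$P_t\varphi-\varphi=\int_0^tP_sL\varphi\,ds\qquad(\varphi\in\mathcal D).\tag{3.10}$$
Each $P_t$ is represented $\mu$-almost everywhere by a probability kernel. The semigroup law and the invariance of $\mu$ give consistent finite-dimensional distributions, and so a stationary Markov process $(Z_t)$.

Let $Y_t=\varphi(Z_t)-\varphi(Z_0)$. Applying (3.10) to the powers of $\varphi$ gives, for $p=2,4$,
$$\mathbb EY_t^p=\int_0^t\mathbb E\Big[pY_s^{p-1}L\varphi(Z_s)+p(p-1)Y_s^{p-2}(a\nabla\varphi\cdot\nabla\varphi)(Z_s)\Big]ds.$$
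Since $Y_s$ is bounded, we get first $\mathbb EY_t^2\le C_\varphi t$ and then $\mathbb EY_t^4\le C_\varphi t^2$. By stationarity, Kolmogorov's criterion applied to the functions $\cos2\pi z_j$ and $\sin2\pi z_j$ gives a continuous version. The martingale property follows from (3.10) and the Markov property. ∎

## Conclusion

For invariant measures with density bounded above and below, two diffusive directions suffice to solve the Markov extension problem when the diffusion matrix is Lipschitz and the divergence-free drift is bounded. Three suffice for measurable matrices, square integrable drifts and infinite dimension. The construction is not explicit, and we claim neither uniqueness of the semigroup nor the strong Markov property. With one direction, the weight $\ell(s)$ in Lemma 3.2 would be of order $1/s$, and hole-filling would give no decay. The problem for ranks zero and one is left open.

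## Appendix A. Useful Results

*Proof of Lemma 3.2.* Let $q=2$ under (H2) and $q=3$ under (H3). By compactness of $\mathbb T^k$, there is $r_0\in(0,1/4)$ such that every ball $B(x_0,r_0)$ carries $q$ fields satisfying (3.1), uniformly Lipschitz and uniformly independent. After taking constant linear combinations, we may assume that $X_1(x_0),\dots,X_q(x_0)$ are orthonormal. All constants are independent of $x_0$, and we decrease $r_0$ below when needed.

With $\xi=x-x_0$, define
$$W=r^{-2}\sum_{i=1}^q(\xi\cdot X_i)X_i,\qquad p=r^{-2}\sum_{i=1}^q(\xi\cdot X_i)^2.$$
Then, almost everywhere,
$$0\le p\le1+Cr,\qquad W\cdot\nabla r=\frac pr,\qquad\operatorname{div}W=\frac{q-2p+O(r)}{r^2}.$$
Let $s\le s_0:=r_0/4$, and set
$$g(r)=\Big(\frac r{2s}\Big)^2\quad(r\le2s),\qquad g(r)=\frac{\ell(2s)}{\ell(r)}\quad(2s\le r\le r_0).$$
The field $gW$ is Lipschitz, and its divergence is
$$D=\frac g{r^2}\Big(q-2p+p\,\frac{rg'}g+O(r)\Big).$$
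For $r<2s$ the bracket equals $q+O(r)\ge1$, so $D\ge1/(4s^2)$. For $r>2s$ the bracket is at least $1-Cr$ if $q=3$. If $q=2$, then $rg'/g=1/\ell(r)$ and the bracket is at least $1/\ell(r)-Cr$. In both cases it is at least $1/(2\ell(r))$ when $r_0$ is small. Hence, almost everywhere in the ball,
$$D>0,\qquad\frac{g^2}{r^2D}\le2\ell(s).$$

Let $w\in\mathcal D$ and $v=\psi w$, where $\psi$ is a fixed smooth cut-off equal to $1$ for $r\le r_0/2$ and supported in $\{r<r_0\}$. Apply the divergence theorem to $v^2gW$ on $\{r>t\}$ for each $y$, and integrate in $y$. The boundary term is absent if $t=0$. Otherwise it is non-positive, because $W\cdot\nabla r\ge0$. Thus
$$\int_{r>t}v^2D\le2\int_{r>t}|v|\,|gW\cdot\nabla v|\le C\Big(\int_{r>t}v^2D\Big)^{1/2}\Big(\ell(s)\int_{r>t}\sum_i(X_i\cdot\nabla v)^2\Big)^{1/2}.$$
By (3.1), $\sum_i(X_i\cdot\nabla v)^2\le C(w^2+A\nabla w\cdot\nabla w)$. On $\{r<2s\}$ we have $v=w$ and $D\ge1/(4s^2)$. This proves the lemma for $w\in\mathcal D$, and it extends to $H$ by density. ∎

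The standard facts used in Section 2, on points of continuity of semicontinuous functions and on stabilization of decreasing transfinite families of closed sets, can be found in [18].
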